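\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Localized Gibbs measures under optimal tail conditions and a roughening transition on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\Z^k$-valued gradient models with transfer operator $Q$ on the Cayley tree of order $d$. The known existence theorems for homogeneous localized Gibbs measures assume that the $\frac{d+1}{2}$-norm of $Q$ is finite. We give a criterion which covers all such $Q$, extends to $d$-summable tails, and for monotone $Q$ is also necessary for a homogeneous Markov Gibbs measure, up to the value of a constant. The exponent $d$ is optimal. For potentials of negative type, the existence of any Gibbs measure is shown to imply that of a homogeneous Markov one. As an application, the potential $\log(1+|j|)$ on $\Z$ admits a Gibbs measure if and only if $\beta>\frac{2}{d+1}$. Near this threshold the height in the flat state is asymptotically Cauchy distributed, with an explicit width.
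\end{abstract}

\section{Introduction}
Whether a random height function on a tree stays localized in infinite volume has been investigated for many interactions and boundary conditions \cite{HK}, \cite{LT}, \cite{AHKM}, \cite{HS}, \cite{AM}, \cite{AB}. Here the heights $\sigma_v\in\Z^k$ sit on a tree in which every vertex has $d+1\geq3$ neighbors, and the formal Hamiltonian is
\[
\sum_{v\sim w}U(\sigma_v-\sigma_w)
\]
with $U$ even. We ask how slowly $U$ may grow, or how heavy the tails of the transfer operator $Q=e^{-\beta U}$ may be, before Gibbs measures cease to exist.

Henning and K\"ulske \cite[Theorem 1]{HK} constructed tree-automorphism invariant Gibbs measures when $Q(0)=1$, the $\frac{d+1}{2}$-norm of $Q$ is finite, and the $(d+1)$-norm of $Q$ away from the origin is small. Abbondandolo, Henning, K\"ulske and Majer \cite{AHKM} obtained states concentrated on finite sets of heights, again at strong coupling. Recently Abbondandolo and Majer \cite[Theorem A]{AM} removed the smallness assumption. They proved existence for every irreducible $Q\in l_{\frac{d+1}{2}}(\Z)$ and noted that the result generalizes to $\Z^k$.

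All three papers use the exponent $\frac{d+1}2$, which comes from Young's inequality on the space of normalizable boundary laws. The model itself is well defined for all $Q\in l_d$, as observed in \cite{AM}. The present paper treats the range in between, where both existence and non-existence occur.

\subsection{Results}

\subsubsection{Existence of localized Gibbs measures}

\textbf{A two-sided criterion.}
We attach to $Q$ a number $\Theta(Q)$ which compares its tail with its bulk. It vanishes on $l_{\frac{d+1}{2}}$ and is finite exactly on $l_d$. By Theorem \ref{thm:main}, the inequality $\Theta(Q)<(d-1)^{d-1}/d^d$ implies the existence of homogeneous Markov Gibbs measures. For monotone $Q$, their existence in turn bounds $\Theta(Q)$ by a constant. The two constants do not match, and we do not claim that either is optimal.

\textbf{Optimal exponents.}
Corollary \ref{cor:lp} determines the behavior in every space $l_p$. Existence holds for all $Q\in l_p$ if and only if $p\leq\frac{d+1}{2}$. It holds on an open dense set if $p\leq d$, and only on a meagre set if $p>d$.

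\textbf{Ideas of proof.}
As in \cite{AM} we work with the functional $\langle u,Q*u\rangle$ on the unit ball of $l_{\frac{d+1}{d}}$. For the new tails its supremum may be infinite. We therefore add an $l_1$-constraint and show that the normalized boundary law map respects it wherever the functional is large. The constraint then does not affect the Euler--Lagrange equation.

\subsubsection{Non-existence of Gibbs measures}
For potentials of negative type, Theorem \ref{thm:neg} shows that the flat boundary condition localizes best. This yields a critical inverse temperature, and it extends the necessary condition to all Gibbs measures, invariant or not. For general monotone $Q$ such an extension is false, by Proposition \ref{pro:stairs}.

\subsubsection{Applications: the log-potential}
For $U(j)=\log(1+|j|)$ on $\Z$ and the binary tree, existence is known for $\beta>2.908$ from \cite{HK} and for $\beta>\frac23$ from \cite{AM}. Theorem \ref{thm:log} shows, for every $d$, that there is no Gibbs measure when $\beta\leq\frac2{d+1}$. It also gives the critical exponent and the scaling limit. On $\Z^k$ with large $k$, in contrast, Gibbs measures exist almost down to $\beta=\frac kd$, whereas $\frac{d+1}2$-summability requires $\beta>\frac{2k}{d+1}$.

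These two values correspond to the Serrin and Sobolev exponents of the Lane--Emden equation. For the nearest-neighbor lattice Laplacian, Garay and Novoa \cite{GN} found both existence and non-existence between those exponents, and computed the amplitude of their solutions near the Sobolev exponent. Their solutions persist beyond that exponent. For the log-potential on $\Z$, a discrete form of Pohozaev's identity \cite{Po} rules this out.

Section \ref{sec:ex} contains the existence criterion, Section \ref{sec:non} the results on arbitrary Gibbs measures, and Section \ref{sec:app} the applications. All proofs are collected in Section \ref{sec:proofs}.

\section{Existence of localized Gibbs measures}\label{sec:ex}
\subsection{Definitions}
Fix integers $d\geq2$ and $k\geq1$. Let $V$ be the vertex set of the Cayley tree of order $d$, let $o\in V$, and let $\Lambda_n$ be the ball of radius $n$ around $o$. A \textit{transfer operator} is an even function $Q:\Z^k\to(0,\infty)$. For finite $\Lambda\subset V$ and $\omega\in(\Z^k)^V$, let
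\[
\mu_\Lambda^\omega(\sigma)=\frac1{Z_\Lambda(\omega)}\prod_{\substack{\text{edges }\{v,w\}\\ \{v,w\}\cap\Lambda\neq\emptyset}}Q(\sigma_v-\sigma_w)
\]
be the Gibbs distribution on configurations equal to $\omega$ outside $\Lambda$. We write $\G(Q)$ for the set of Gibbs measures, that is, probability measures with $\mu=\int\mu_\Lambda^\omega\,\mu(\mathrm d\omega)$ for all finite $\Lambda$. If some $Z_\Lambda(\omega)$ is infinite, we set $\G(Q)=\emptyset$. The subset $\M(Q)\subset\G(Q)$ consists of the tree-indexed Markov chains which are \textit{homogeneous}, meaning invariant under all tree automorphisms.

The $l_p$-norm of $f$ on a set $A$ is denoted by $\|f\|_{p,A}$, and $A$ is omitted if it is $\Z^k$. Throughout,
\[
s:=\frac{d+1}{d},\qquad r:=\frac{d(d+1)}{2d+1},\qquad \theta_d:=\frac{(d-1)^{d-1}}{d^d}.
\]
We call $Q$ \textit{$M$-monotone} if $Q(i)\leq MQ(j)$ whenever $|i|_\infty\geq|j|_\infty$. A function on $\Z$ is \textit{unimodal} if it is a nonnegative nonincreasing function of $|j|$.

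\begin{defn}
A pair $(A,B)$ of finite nonempty subsets of $\Z^k$ is \textbf{admissible} if $B-B\subset A$. For such a pair set
\[
\gamma:=\|Q\|_{r,A},\qquad \delta:=\|Q\|_{d,A^c},\qquad \kappa:=|B|^{-\frac{2d}{d+1}}\sum_{i,j\in B}Q(i-j).
\]
We define $\Theta(Q)\in[0,\infty]$ as the infimum of $\gamma^{d-1}\delta/\kappa^d$ over all admissible pairs.
\end{defn}

\subsection{Well-definedness and the main result}
\begin{lemma}\label{lem:Z}
If $Q\in l_p$ for every $p>d$, then all partition functions are finite.
\end{lemma}
This slightly extends the statement for $Q\in l_d$ in \cite[Section 1]{AM}.

\begin{thm}\label{thm:main}
Let $Q$ be a transfer operator on $\Z^k$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma^{d-1}\delta\leq\theta_d\kappa^d$ for some admissible pair, which is the case if $\Theta(Q)<\theta_d$. Then $\M(Q)$ contains distinct measures $(\mu_i)_{i\in\Z^k}$ which are height shifts of each other and satisfy
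\[
\mu_i(\sigma_o=i)\geq\varepsilon^{-d(d+1)}.
\]
Here $\varepsilon\leq\frac{d\gamma}{(d-1)\kappa}$ is the least positive root of $\gamma+\delta\varepsilon^d=\kappa\varepsilon$.
\item[(b)] We have $\Theta(Q)<\infty$ if and only if $Q\in l_d$, and $\Theta(Q)=0$ if $Q\in l_{\frac{d+1}2}$.
\item[(c)] If $Q$ is $M$-monotone and $\M(Q)\neq\emptyset$, then $\Theta(Q)\leq C(d,k,M)<\infty$. In particular $Q\in l_d$.
\end{enumerate}
\end{thm}

The simplest choice $A=B=\{0\}$ already removes the $\frac{d+1}2$-norm from the strong coupling theorem of \cite{HK}, and keeps the leading order of its localization bounds.

\begin{cor}\label{cor:strong}
If $Q(0)=1$ and $\delta=\|Q\|_{d,\Z^k\setminus\{0\}}\leq\theta_d$, then Theorem \ref{thm:main}(a) applies. Uniformly as $\delta\to0$,
\[
\frac{\mu_i(\sigma_o\neq i)}{\mu_i(\sigma_o=i)}=(1+o(1))\,\|Q\|_{d+1,\Z^k\setminus\{0\}}^{d+1}.
\]
\end{cor}

Let $\mathcal Q_p$ be the set of transfer operators in $l_p(\Z^k)$, with the $l_p$-metric. It is a $G_\delta$-subset of a Banach space, hence a Baire space.

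\begin{cor}\label{cor:lp}
\begin{enumerate}
\item[(a)] If $1\leq p\leq\frac{d+1}2$, then $\M(Q)\neq\emptyset$ for all $Q\in\mathcal Q_p$.
\item[(b)] If $\frac{d+1}2<p\leq d$, then $\M(Q)\neq\emptyset$ on an open dense subset of $\mathcal Q_p$ which contains $\mathcal Q_{\frac{d+1}2}$. However, $\G(Q)=\emptyset$ for some $Q\in\mathcal Q_p$.
\item[(c)] If $d<p<\infty$, then $\{Q\in\mathcal Q_p\mid\G(Q)\neq\emptyset\}$ is meagre.
\end{enumerate}
\end{cor}
Part (a) is the result of \cite{AM} and is included for comparison. Part (b) shows, for instance, that the SOS model at any temperature stays localized when a small multiple of a $d$-summable tail is added to $Q$.

\subsection{Background on boundary laws}
We need the homogeneous case of Zachary's theorem \cite[Theorem 3.2]{Z}; see also \cite{HK}, \cite{AM}. If all partition functions are finite, then $\M(Q)$ is in bijection with the set of strictly positive $x\in l_{d+1}$ such that
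\begin{equation}\label{eq:bl}
x=Q*x^d.
\end{equation}
We call such $x$ \textit{solutions}. The measure belonging to $x$ has single-site marginal $x^{d+1}/\|x\|_{d+1}^{d+1}$ and transition matrix $Q(i-j)x(j)^d/x(i)$.

\subsection{A constrained variational problem}
Put $E(u):=\langle u,Q*u\rangle$ and
\[
K_\varepsilon:=\{u\geq0\mid \|u\|_s\leq1,\ \|u\|_1\leq\varepsilon^d\}.
\]
\begin{pro}\label{pro:var}
Let $A$ be finite, $\gamma=\|Q\|_{r,A}$ and $\delta=\|Q\|_{d,A^c}$. Let $\kappa,\varepsilon>0$ be any numbers with
\begin{equation}\label{eq:ball}
\gamma+\delta\varepsilon^d\leq\kappa\varepsilon,
\end{equation}
and suppose that $E(u_0)\geq\kappa$ for some $u_0\in K_\varepsilon$. Then there is a solution $x$ with
\[
x(0)=\max x,\qquad \|x\|_d\leq\varepsilon^{d+1}x(0),\qquad \|x\|_{d+1}^{d-1}\leq1/\kappa.
\]
If $k=1$ and both $Q$ and $u_0$ are unimodal, then $x$ can be chosen unimodal.
\end{pro}

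\section{Non-existence of Gibbs measures}\label{sec:non}
\subsection{Inhomogeneous states}
In Theorem \ref{thm:main}(c) one cannot replace $\M(Q)$ by $\G(Q)$.
\begin{pro}\label{pro:stairs}
There is a unimodal transfer operator $Q\notin l_d(\Z)$ with $\G(Q)\neq\emptyset$.
\end{pro}

\subsection{Potentials of negative type}
An even potential $U$ with $U(0)=0$ is \textit{of negative type} if $Q_\beta:=e^{-\beta U}$ is positive definite for all $\beta>0$. Examples are $|j|_2^p$ for $0<p\leq2$ and, by P\'olya's criterion, all concave nondecreasing functions of $|j|$ on $\Z$. Another is $\log(1+|j|_1)$ on $\Z^k$, since $(1+|j|_1)^{-\beta}$ is a mixture of the functions $e^{-t|j|_1}$. For $t\in\R^k$ write $\hat\mu(t):=\mu(e^{\mathrm it\cdot\sigma_o})$.

\begin{thm}\label{thm:neg}
Let $U$ be of negative type, let $0<\beta'\leq\beta$, and assume $\G(Q_{\beta'})\neq\emptyset$. Then the measures $\mu^0_{\Lambda_n}$ for $Q_\beta$ converge locally to a measure $\mu_\beta\in\M(Q_\beta)$, the \textbf{flat state}. Every $\mu\in\G(Q_{\beta'})$ satisfies
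\[
|\hat\mu|\leq\hat\mu_\beta\qquad\text{and}\qquad\max_j\mu(\sigma_o=j)\leq\mu_\beta(\sigma_o=0).
\]
The solution $x$ belonging to $\mu_\beta$ has $\|x\|_{d+1}\leq1$. It is unimodal if $k=1$ and $Q_\beta$ is unimodal.
\end{thm}

Hence there is a $\beta_c\in[0,\infty]$ with $\M(Q_\beta)\neq\emptyset$ for $\beta>\beta_c$ and $\G(Q_\beta)=\emptyset$ for $\beta<\beta_c$. If $Q_\beta$ is also $M$-monotone, then Theorems \ref{thm:main} and \ref{thm:neg} combine to
\begin{equation}\label{eq:twosided}
\Theta(Q_\beta)<\theta_d\ \Longrightarrow\ \G(Q_\beta)\neq\emptyset\ \Longrightarrow\ \Theta(Q_\beta)\leq C(d,k,M).
\end{equation}

\section{Applications}\label{sec:app}
\subsection{The log-potential on the integers}
Let $\zeta$ be Riemann's zeta function and $\mathrm B$ Euler's beta function. Set
\[
b:=\frac2{d+1},\qquad
c_d:=\frac{(1-b)(1-2\zeta(b))\,\mathrm B(\frac12,\frac32-b)}{\pi\,\mathrm B(\frac12,\frac{1-b}2)},\qquad
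\xi(\beta):=\Big(\frac{c_d}{\beta-b}\Big)^{\frac{d+1}{d-1}}.
\]
\begin{thm}\label{thm:log}
Let $k=1$ and $Q_\beta(j)=(1+|j|)^{-\beta}$.
\begin{enumerate}
\item[(a)] A Gibbs measure exists if and only if $\beta>\frac2{d+1}$.
\item[(b)] As $\beta\downarrow\frac2{d+1}$, the flat state satisfies
\[
\sup_{j\in\Z}\Big|\,\xi(\beta)\,\mu_\beta(\sigma_o=j)-\frac1{\pi(1+j^2/\xi(\beta)^2)}\Big|\longrightarrow0.
\]
\end{enumerate}
\end{thm}
Together with Theorem \ref{thm:neg} this shows that the transition is continuous. The largest probability that any Gibbs measure gives to a single height is asymptotic to $1/(\pi\xi(\beta))$.

\subsection{Large spin dimension}
\begin{pro}\label{pro:k}
For $U(j)=\log(1+|j|_1)$ on $\Z^k$,
\[
\frac kd\leq\beta_c\leq\min\Big\{\frac{2k}{d+1},\ \frac kd+\frac{k(k+1)}{d\,\theta_d^d}\Big(\frac23\Big)^{k-1}\Big\}.
\]
\end{pro}
Thus $\beta_c$ equals the threshold for $\frac{d+1}2$-summability when $k=1$, and approaches the threshold for $d$-summability exponentially fast as $k\to\infty$.

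\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{pro:var}]
By \eqref{eq:ball} we have $Q\in l_d$. Since $\frac1r+\frac1s=1+\frac1d$, Young's inequality gives, for $u\in K_\varepsilon$,
\begin{equation}\label{eq:young}
\|Q*u\|_d\leq\gamma\|u\|_s+\delta\|u\|_1\leq\kappa\varepsilon.
\end{equation}
Let $\lambda:=\sup_{K_\varepsilon}E$, so that $\kappa\leq\lambda\leq\|Q\|_\infty\varepsilon^{2d}$. Choose $u_n\in K_\varepsilon$ with $\kappa\leq E(u_n)\to\lambda$, and put
\[
\lambda_n:=\|Q*u_n\|_{d+1},\qquad v_n:=(Q*u_n/\lambda_n)^d.
\]
Then $\|v_n\|_s=1$ and $\langle v_n,Q*u_n\rangle=\lambda_n$. H\"older's inequality gives $\lambda_n\geq E(u_n)\geq\kappa$, so \eqref{eq:young} shows that $v_n\in K_\varepsilon$. As $K_\varepsilon$ is convex, for $0<t<1$ we get
\[
\lambda\geq E((1-t)u_n+tv_n)\geq(1-t)^2E(u_n)+2t(1-t)\lambda_n.
\]
Letting $n\to\infty$ and then $t\to0$ gives $\limsup\lambda_n\leq\lambda$, hence $\lambda_n\to\lambda$. Therefore
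\[
\|u_n+v_n\|_s\geq\langle u_n+v_n,Q*u_n\rangle/\lambda_n\to2,
\]
and $\|u_n-v_n\|_s\to0$ by uniform convexity of $l_s$.

Translate $u_n$ so that $v_n$ is maximal at $0$. Then $1=\sum_j v_n(j)^s\leq v_n(0)^{1/d}\varepsilon^d$. Along a subsequence, $u_n$ and $v_n$ converge pointwise to the same $u\in K_\varepsilon$. This limit is maximal at $0$, with $u(0)^{1/d}\geq\varepsilon^{-d}$. Since $Q$ vanishes at infinity and $(u_n)$ is bounded in $l_1$, we have $Q*u_n\to Q*u$ pointwise. Thus $Q*u=\lambda u^{1/d}$, and in particular $u>0$. The function $x:=\lambda^{-1/(d-1)}u^{1/d}$ solves \eqref{eq:bl}. The stated bounds follow from $u\in K_\varepsilon$, the bound on $u(0)$, and $\lambda\geq\kappa$.

Unimodal functions vanishing at infinity are mixtures of indicators of centered intervals, so convolution preserves unimodality. For the last claim we may therefore run the same argument in the convex set of unimodal elements of $K_\varepsilon$. No translation is needed there.
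\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The hypothesis implies $Q\in l_d$, so Lemma \ref{lem:Z} applies. It also implies \eqref{eq:ball} at the point $\frac{d\gamma}{(d-1)\kappa}$, so the root $\varepsilon$ exists. Let $u_0:=|B|^{-1/s}1_B$. Then $\|u_0\|_s=1$, and because $B-B\subset A$,
\[
\kappa=E(u_0)\leq\|(Q1_A)*u_0\|_d\,\|u_0\|_{\frac d{d-1}}\leq\gamma|B|^{-\frac1{d(d+1)}}.
\]
Hence $\|u_0\|_1=|B|^{\frac1{d+1}}\leq(\gamma/\kappa)^d\leq\varepsilon^d$. Proposition \ref{pro:var} provides a solution with
\[
\|x\|_{d+1}^{d+1}\leq x(0)\|x\|_d^d\leq\varepsilon^{d(d+1)}x(0)^{d+1}.
\]
Let $\mu_i$ belong to $x(\cdot-i)$. These measures are distinct, since no probability measure on $\Z^k$ is invariant under a nonzero translation.

(b) The first claim is immediate from the definition. Let $Q\in l_q$ with $q=\frac{d+1}2$, and take $A=\{Q>t\}$. Since $r<q<d$,
\[
\gamma^r\leq t^{r-q}\|Q\|_q^q,\qquad\delta^d\leq t^{d-q}\|Q\|_{q,A^c}^q.
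\]
So $\gamma=O(t^{-\frac1{2d}})$ and $\delta=o(t^{\frac{d-1}{2d}})$, which gives
\begin{equation}\label{eq:zero}
\delta\to0\quad\text{and}\quad\gamma^{d-1}\delta\to0\qquad\text{as }t\downarrow0.
\end{equation}
With $B=\{0\}$ we obtain $\Theta(Q)=0$.

(c) Constants $C$ depend only on $d,k,M$. Let $x$ be a solution, translated so that $h:=x(0)=\max x$, and let $u=x^d$. Put
\[
A_R:=\{|j|_\infty\leq R\},\qquad\delta_R:=\|Q\|_{d,A_R^c},\qquad q_n:=\min_{A_n}Q.
\]
Then $Q(j)\leq Mq_{|j|_\infty}$.

We first bound the mass of $u$ in a cube by the tail of $Q$. Fix $i$, and let $m_n$ be the sum of $u$ over $i+\{0,\dots,n\}^k$. By \eqref{eq:bl} we have $x\geq q_nm_n$ on this cube, so
\[
m_n-m_{n-1}\geq((n+1)^k-n^k)\,q_n^dm_n^d.
\]
At most $2^k((n+1)^k-n^k)$ points have $|j|_\infty=n$. Therefore
\[
\delta_R^d\leq C\sum_{n>R}\frac{m_n-m_{n-1}}{m_n^d}\leq C\int_{m_R}^\infty\frac{\mathrm dm}{m^d}\leq Cm_R^{1-d}.
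\]
In particular $\Theta:=\Theta(Q)$ is finite, and we may assume $\Theta>0$. Covering $A_R$ by $2^k$ such cubes gives $\sum_{A_R}u\leq C\delta_R^{-d/(d-1)}$.

Next let $\kappa_R:=\max_{0\leq n\leq R}(n+1)^{\frac{2k}{d+1}}q_n$, so that
\begin{equation}\label{eq:env}
Q(j)\leq M\kappa_R(1+|j|_\infty)^{-\frac{2k}{d+1}}\qquad\text{on }A_R.
\end{equation}
For a maximizing $n$, the pair $(A_R,\{0,\dots,n\}^k)$ is admissible and has $\kappa\geq\kappa_R$. By \eqref{eq:env} and $\frac{2r}{d+1}<1$, it has $\gamma\leq C\kappa_R(R+1)^{\frac k{d(d+1)}}$. Inserting $\delta_R\geq\Theta\kappa^d/\gamma^{d-1}$ into the previous bound, and also using $u\leq h^d$, we find
\[
\sum_{A_R}u\leq C\min\Big\{(R+1)^kh^d,\ (\Theta\kappa_R)^{-\frac d{d-1}}(R+1)^{\frac k{d+1}}\Big\}.
\]
Split the sum $h=\sum_jQ(j)u(j)$ into shells with outer radii $R_n=2^n-1$, $n\geq0$, and apply \eqref{eq:env} on each shell. With $t_n:=\Theta\kappa_{R_n}2^{kn\frac{d-1}{d+1}}h^{d-1}$, this yields
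\[
h\leq C\sum_{n\geq0}\kappa_{R_n}2^{-\frac{2kn}{d+1}}\sum_{A_{R_n}}u\leq\frac{Ch}{\Theta}\sum_{n\geq0}\min\big\{t_n,\ t_n^{-\frac1{d-1}}\big\}.
\]
Since $t_{n+1}\geq2^{1/3}t_n$, the last sum is bounded by a constant depending only on $d$. Hence $\Theta\leq C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
For $A=B=\{0\}$ we have $\gamma=\kappa=1$ and $\varepsilon=1+O(\delta)$. Let $z$ equal $x/x(0)$ off the origin, with $z(0)=0$. Proposition \ref{pro:var} gives $\|z\|_d^d\leq\varepsilon^{d(d+1)}-1=O(\delta)$. Off the origin, \eqref{eq:bl} reads
\[
(1+\langle Q,z^d\rangle)\,z=Q+Q*z^d,
\]
and $\langle Q,z^d\rangle=O(\delta)$. With $\delta':=\|Q\|_{d+1,\Z^k\setminus\{0\}}$, splitting off $Q(0)$ gives
\[
\|Q*z^d\|_{d+1}\leq\|z\|_\infty^{d-1}\|z\|_{d+1}+\delta'\|z\|_d^d=o(1)(\|z\|_{d+1}+\delta').
\]
Thus $\|z\|_{d+1}=(1+o(1))\delta'$. The ratio in the statement equals $\|z\|_{d+1}^{d+1}$.
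\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:stairs}]
We choose integers $L_0=1$ and $L_{n+1}\geq2L_n$ inductively. Set $Q(j):=L_n^{-1/d}$, where $n$ is the least index with $|j|\leq L_n$. Then $Q$ is unimodal, $Q\notin l_d$, and $Q(j)\leq\bar Q(j):=\max(1,|j|)^{-1/d}$. Lemma \ref{lem:Z} applies to $\bar Q$, and hence to $Q$.

Let $\omega_o=0$. Give the children of each vertex $v$ at depth $n$ the heights $\omega_v\pm L_n$, using both signs. The restriction of $\omega$ to $\Lambda_{n+1}$, and the weight of $\omega$ in the volume $\Lambda_n$, depend only on $L_0,\dots,L_n$.

Let $D_n$ be the set of configurations in $\Lambda_n$, with boundary condition $\omega$, which differ from $\omega$ somewhere at depth $n$. Each of them has an increment of modulus larger than $L_n$. Its weight is therefore at most the minimum of $L_{n+1}^{-1/d}$ and its $\bar Q$-weight. By dominated convergence we can choose $L_{n+1}$ so that $\mu^\omega_{\Lambda_n}(D_n)\leq2^{-n}$, whatever the later choices are.

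Since $\mu^\omega_{\Lambda_n}(\cdot\mid D_n^c)=\mu^\omega_{\Lambda_{n-1}}$, the measures $\mu^\omega_{\Lambda_n}$ converge in total variation. The DLR equations pass to the limit.
\end{proof}

Theorem \ref{thm:neg} rests on the next lemma. It adapts the duplication argument of Ginibre \cite{Gi}, in the form with phases due to Messager, Miracle-Sol\'e and Pfister \cite{MMP}. Related monotonicity results for height functions are found in \cite{AHPS}, \cite{vEL}.

\begin{lemma}\label{lem:gin}
Let $U$ be of negative type and $0<\beta'\leq\beta$, and suppose that $Q_{\beta'}$ has finite partition functions. Then so has $Q_\beta$, and $|\hat\mu^\omega_{\Lambda,\beta'}|\leq\hat\mu^0_{\Lambda,\beta}$ for all $\omega$ and all finite $\Lambda\ni o$.
\end{lemma}
\begin{proof}
Positive definiteness forces $U\geq0$, which gives the first claim. Call a real function $F(\sigma,\tau)$ of two configurations in $\Lambda$ \textit{good} if
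\[
(y,z)\mapsto1_{\{y\equiv z\bmod2\}}\,F\Big(\frac{y+z}2,\frac{y-z}2\Big)
\]
is a positive semidefinite kernel on $(\Z^k)^\Lambda$. Nonnegative constants are good. Good functions are closed under mixtures, products (by Schur's theorem) and pointwise limits, and hence under exponentiation. An absolutely summable good function has a nonnegative sum.

For a real linear form $\ell$ and $c\in\R$, both functions $\cos\ell(\tau)\pm\cos(\ell(\sigma)+c)$ are good. Indeed, in the variables $y=\sigma+\tau$ and $z=\sigma-\tau$ they equal
\[
2\cos\tfrac{\ell(y)+c}2\cos\tfrac{\ell(z)+c}2\qquad\text{and}\qquad2\sin\tfrac{\ell(y)+c}2\sin\tfrac{\ell(z)+c}2.
\]
Let $\nabla\sigma$ and $\nabla\tau$ be the increments along a fixed edge, with boundary conditions $\omega$ and $0$ respectively. For real positive definite $\psi$, Bochner's theorem shows that $\psi(\nabla\tau)\pm\psi(\nabla\sigma)$ are good. Hence so is $\beta\psi(\nabla\tau)+\beta'\psi(\nabla\sigma)$. Take $\psi=ne^{-U/n}$, exponentiate, multiply by $e^{-n(\beta+\beta')}$, and let $n\to\infty$. This shows that $Q_\beta(\nabla\tau)Q_{\beta'}(\nabla\sigma)$ is good.

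Multiply these functions over all edges meeting $\Lambda$, multiply by $\cos(t\cdot\tau_o)-\cos(t\cdot\sigma_o+c)$, and sum over $\sigma,\tau$. We obtain
\[
\mu^\omega_{\Lambda,\beta'}(\cos(t\cdot\sigma_o+c))\leq\mu^0_{\Lambda,\beta}(\cos(t\cdot\sigma_o))=\hat\mu^0_{\Lambda,\beta}(t).
\]
Maximizing over $c$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Write $Q=Q_\beta$. Let $\alpha_n$ be the law of $\sigma_o$ under $\mu^0_{\Lambda_n}$, and let $\varphi_n$ be its characteristic function. By Lemma \ref{lem:gin} and consistency of the kernels, $\varphi_n$ decreases to some $\varphi\geq0$. By the same lemma and the DLR equations, $|\hat\mu|\leq\varphi$ for every Gibbs measure $\mu$ at an inverse temperature at most $\beta$. Fourier inversion shows that $\alpha_n$ converges pointwise to some $\alpha$ with $\|\alpha\|_1\leq1$, and that each such $\mu$ satisfies
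\begin{equation}\label{eq:atom}
\max_j\mu(\sigma_o=j)\leq\alpha(0).
\end{equation}
In particular $\alpha(0)>0$.

Put $u_n:=\alpha_n^{1/s}$, $u_{-1}:=1_{\{0\}}$ and $u:=\alpha^{1/s}$. Summing out the heights generation by generation gives
\[
Q*u_n=\lambda_nu_{n+1}^{1/d},\qquad\lambda_n:=\|Q*u_n\|_{d+1}.
\]
As in the nonlinear power method \cite{Bo}, the numbers $\lambda_n$ are nondecreasing, because
\[
\lambda_{n+1}\geq\langle u_n,Q*u_{n+1}\rangle=\langle u_{n+1},Q*u_n\rangle=\lambda_n.
\]
Also $\lambda_{-1}\geq Q(0)=1$. Finiteness of $Z_{\{o\}}(0)$ means that $Q\in l_{d+1}$, and $u_n\to u$ weakly in $l_s$. So $Q*u_n\to Q*u$ pointwise. Evaluating at $0$ shows that $\lambda_n\to\lambda\in[1,\infty)$, and then $Q*u=\lambda u^{1/d}$.

Thus $x:=\lambda^{-1/(d-1)}u^{1/d}$ is a solution with $\|x\|_{d+1}\leq1$. If $Q$ is unimodal, so are all $u_n$, and hence so is $x$. The associated measure $\mu_\beta$ has marginal $\alpha/\|\alpha\|_1$. Applying \eqref{eq:atom} to $\mu_\beta$ gives $\|\alpha\|_1=1$. Hence $\alpha_n\to\alpha$ in $l_1$ and $\hat\mu_\beta=\varphi$.

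Finally, under $\mu^0_{\Lambda_n}$ the transition matrix from depth $l-1$ to depth $l$ is $Q(i-j)u_{n-l}(j)/(Q*u_{n-l})(i)$. For fixed $l$ it converges to the transition matrix of $\mu_\beta$, which proves local convergence.
\end{proof}

The proof of Theorem \ref{thm:log} uses the following identity. From here to the end of that proof, $Q(j)=(1+|j|)^{-\beta}$ with $0<\beta<1$, we write $x_i=x(i)$, and constants do not depend on $\beta$. Define
\[
f(t):=t(1+|t|)^{-\beta},\qquad W(j):=\tfrac12\big(f(j+1)-f(j-1)\big)-(1-\beta)Q(j).
\]

\begin{lemma}\label{lem:poh}
We have $0<W(j)\leq C(1+|j|)^{-1-\beta}$ and $\sum_jW(j)=(1-\beta)(1-2\zeta(\beta))$. Let $x$ be a unimodal solution, and put $u=x^d$, $h=x_0$ and $N=\|x\|_{d+1}^{d+1}$. Then
\begin{equation}\label{eq:poh}
(\beta-b)N=\langle u,W*u\rangle+\mathcal R\qquad\text{with }\mathcal R\geq0.
\end{equation}
If $h\leq\frac12$, then $\mathcal R\leq CN(h^{d-1}\log h)^2$.
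\end{lemma}
\begin{proof}
\textit{The kernel.} The function $W$ is even, and $W(0)=2^{-\beta}-1+\beta>0$. On $[0,\infty)$ the derivative
\[
f'(t)=(1-\beta)(1+t)^{-\beta}+\beta(1+t)^{-1-\beta}
\]
is convex, and $|f''(t)|\leq C(1+t)^{-1-\beta}$. For $j\geq1$ both bounds on $W$ therefore follow from
\[
W(j)=\beta(1+j)^{-1-\beta}+\frac12\int_{-1}^1\big(f'(j+t)-f'(j)\big)\,\mathrm dt.
\]
Telescoping gives
\[
\sum_{|j|\leq n}W(j)=f(n)+f(n+1)-(1-\beta)\Big(2\sum_{l=1}^{n+1}l^{-\beta}-1\Big).
\]
The value of the full sum follows from $\sum_{l\leq n}l^{-\beta}=\frac{n^{1-\beta}}{1-\beta}+\zeta(\beta)+o(1)$.

\textit{The identity.} We evaluate in two ways the sum of nonnegative terms
\[
P:=\sum_i(i+\tfrac12)(x_i-x_{i+1})(u_i+u_{i+1}).
\]
The ratios $Q(j+1)/Q(j)$ lie in $[\frac12,2]$, and by \eqref{eq:bl} so do the ratios $x_{i+1}/x_i$. Let $\rho:=\sup_i|x_{i+1}/x_i-1|$, and let $\bar u_i$ be the mean value of $t^d$ between $x_i$ and $x_{i+1}$. Convexity and the error bound of the trapezoidal rule give
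\[
0\leq u_i+u_{i+1}-2\bar u_i\leq C\rho^2\bar u_i.
\]
By unimodality $|i|x_i^{d+1}\to0$, so summation by parts yields
\[
\sum_i(i+\tfrac12)(x_i-x_{i+1})\,2\bar u_i=b\sum_i(i+\tfrac12)(x_i^{d+1}-x_{i+1}^{d+1})=bN.
\]
Hence $P=bN+\mathcal R$ with $0\leq\mathcal R\leq C\rho^2N$.

For the second evaluation let $g(t)=\max(-n,\min(t,n))$. Define $P_n$ like $P$, with $g(i+\frac12)$ in place of $i+\frac12$. Then $P_n\uparrow P$. Put
\[
G_i=\tfrac12\big(g(i+\tfrac12)+g(i-\tfrac12)\big),\quad H_i=g(i+\tfrac12)-g(i-\tfrac12),\quad D(l)=Q(l-1)-Q(l+1).
\]
Collect the coefficient of $u_i$, insert $x_{i-1}-x_{i+1}=(D*u)_i$, and use that $D$ is odd. All sums converge absolutely, and we get
\[
P_n=\frac12\sum_{i,j}u_iu_j(G_i-G_j)D(i-j)+\sum_iu_iH_i\Big(x_i-\frac{x_{i-1}+x_{i+1}}2\Big).
\]
We have $|G_i-G_j|\leq|i-j|$, $0\leq H_i\leq1$, $|lD(l)|\leq CQ(l)$ and $\langle u,Q*u\rangle=N<\infty$. Dominated convergence therefore gives $P=\langle u,J*u\rangle$, where
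\[
J(l)=\tfrac l2D(l)+Q(l)-\tfrac12\big(Q(l-1)+Q(l+1)\big)=\beta Q(l)-W(l).
\]
So $P=\beta N-\langle u,W*u\rangle$, which proves \eqref{eq:poh}.

\textit{The remainder.} From $Q(i+j)\geq Q(i)Q(j)$ and \eqref{eq:bl} we get $x_i\geq Q(i-j)x_j$. Hence $Q(i-j)u_j\leq h^{d-1}x_i$. We use this for $|i-j|\leq h^{1-d}$, and use $(Q*u)_i=x_i$ for the remaining terms. For $h\leq\frac12$ this gives
\[
|x_{i+1}-x_i|\leq C\sum_j\frac{Q(i-j)u_j}{1+|i-j|}\leq Cx_i\,h^{d-1}|\log h|,
\]
which is the required bound on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
(a) For $\beta>b$ we have $Q_\beta\in l_{\frac{d+1}2}$, and Theorem \ref{thm:main} applies. If a Gibbs measure existed for some $\beta\leq b$, then Theorem \ref{thm:neg} would provide a unimodal solution at $\beta=b$. This contradicts \eqref{eq:poh}, since $W>0$.

(b) We use the classification theorem of Chen, Li and Ou \cite{CLO} and Li \cite{Li} in dimension one. It states that for $0<b<1$ every positive locally bounded solution of $X=|\cdot|^{-b}*X^{(2-b)/b}$ on $\R$ has the form $c(a^2+(t-t_0)^2)^{-b/2}$. In our case $(2-b)/b=d$.

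\textit{Step 1: the profile.} Consider any family of unimodal solutions for which $N$ stays bounded as $\beta\downarrow b$. By \eqref{eq:poh} we have $W(0)h^{2d}\leq(\beta-b)N$, so $h\to0$. Let $[\cdot]$ denote rounding to the nearest integer, with ties rounded towards $0$. Define
\[
L:=h^{-\frac{d-1}{1-\beta}}\to\infty,\qquad X(t):=\frac{x_{[Lt]}}h,\qquad I:=\int X^{d+1}=\frac N{h^{d+1}L}.
\]
Since $h^{d+1}L=L^{\frac{\beta-b}{1-b}}\geq1$, we have $I\leq N$. Unimodality then gives
\begin{equation}\label{eq:dom}
X(t)\leq\min\{1,C|t|^{-\frac1{d+1}}\}.
\end{equation}
Equation \eqref{eq:bl} becomes
\[
X(t)=\int L^\beta Q([Lt]-[Lt'])\,X(t')^d\,\mathrm dt'.
\]
The kernel is at most $|t-t'|^{-\beta}$ and tends to $|t-t'|^{-b}$. By Helly's theorem, every sequence $\beta\downarrow b$ has a subsequence along which $X$ converges pointwise to an even function $X_*$ with $X_*(0)=1$. As $b<1<b+\frac d{d+1}$, the bound \eqref{eq:dom} allows dominated convergence, and $X_*=|\cdot|^{-b}*X_*^d$ everywhere. In particular $X_*>0$. The classification, together with the equation at $t=0$, gives
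\[
X_*(t)=(1+t^2/a^2)^{-\frac1{d+1}},\qquad a^{1-b}\,\mathrm B(\tfrac12,\tfrac{1-b}2)=1.
\]
So the whole family converges to $X_*$, and by unimodality the convergence is uniform. We note that
\[
\int X_*^{d+1}=\pi a,\qquad\int X_*^{2d}=a\,\mathrm B(\tfrac12,\tfrac32-b),
\]
and that $\liminf I\geq\pi a$ by Fatou's lemma.

\textit{Step 2: the scale.} We have
\[
\langle u,W*u\rangle=h^{2d}L\sum_jW(j)\int X(t)^dX(t+j/L)^d\,\mathrm dt.
\]
By \eqref{eq:dom} and $\frac{2d}{d+1}>1$, the functions $X^d$ converge to $X_*^d$ in $L^2(\R)$. The integrals are thus uniformly bounded, and each tends to $\int X_*^{2d}$. Divide \eqref{eq:poh} by $h^{d+1}L$, and use the bounds of Lemma \ref{lem:poh} and $h^{d-1}=L^{\beta-1}$. The result is
\[
(\beta-b)\,I\,L^{1-\beta}\to(1-b)(1-2\zeta(b))\,a\,\mathrm B(\tfrac12,\tfrac32-b).
\]
The limit is positive, and $I$ is bounded away from $0$ and $\infty$. Therefore $(\beta-b)\log L\to0$, and
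\begin{equation}\label{eq:scale}
\Big(\frac{aL}{\xi(\beta)}\Big)^{1-b}=(1+o(1))\frac{\pi a}I.
\end{equation}
In particular $L$ is comparable to $\xi(\beta)$. The function $X^{d+1}/I$ is the density of $(\sigma_o+Y)/L$, with $Y$ independent and uniform on $[-\frac12,\frac12]$. Since $X\to X_*$ uniformly, it follows that
\begin{equation}\label{eq:tight}
I\to\pi a\quad\Longleftrightarrow\quad\text{the laws of }\sigma_o/\xi(\beta)\text{ are tight as }\beta\downarrow b.
\end{equation}

\textit{Step 3: a comparison family.} Let $u_0$ be unimodal and finitely supported, with $\|u_0\|_s=1$. Fix $\beta>b$ and set $\kappa:=\langle u_0,Q_\beta*u_0\rangle$. Take $A=\{Q_\beta>t\}$ and $\varepsilon=(\kappa/2\delta)^{1/(d-1)}$. By \eqref{eq:zero}, for small $t$ both \eqref{eq:ball} and $u_0\in K_\varepsilon$ hold. Proposition \ref{pro:var} gives a unimodal solution with $N\leq\kappa^{-\frac{d+1}{d-1}}$.

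Now let $u_0(j)$ be proportional to $X_*(j/n)^d1_{\{|j|\leq n^2\}}$. Riemann sums and Fatou's lemma give
\[
\liminf_{n\to\infty}\langle u_0,Q_b*u_0\rangle\geq\frac{\int X_*^d\,(|\cdot|^{-b}*X_*^d)}{(\int X_*^{d+1})^{2/s}}=(\pi a)^{-\frac{d-1}{d+1}}.
\]
For fixed $n$, the number $\kappa$ is continuous in $\beta$. Letting $n\to\infty$ slowly as $\beta\downarrow b$, we obtain unimodal solutions with $\limsup N\leq\pi a$. For this family $I\to\pi a$, by Step 1. Let $\nu_\beta$ be the associated Gibbs measures. By \eqref{eq:tight}, the laws of $\sigma_o/\xi(\beta)$ under $\nu_\beta$ are tight.

\textit{Step 4: the flat state.} By Theorem \ref{thm:neg}, Steps 1 and 2 apply to $\mu_\beta$, and $\hat\mu_\beta\geq|\hat\nu_\beta|$. Tightness is equivalent to equicontinuity of characteristic functions at $0$. So the laws of $\sigma_o/\xi(\beta)$ under $\mu_\beta$ are tight as well. Now \eqref{eq:tight} and \eqref{eq:scale} give $I\to\pi a$ and $aL\sim\xi(\beta)$. The claim follows from $\mu_\beta(\sigma_o=j)=X(j/L)^{d+1}/(LI)$ and the uniform convergence of $X$.
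\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
Part (a) follows from Theorem \ref{thm:main}(a) and (b).

(b) For a fixed admissible pair, $\gamma^{d-1}\delta/\kappa^d$ is continuous on $\mathcal Q_p$, because $p\leq d$. Hence $\{\Theta<\theta_d\}$ is open. It contains the dense set $\mathcal Q_{\frac{d+1}2}$. For the last claim take
\[
Q(j)=(1+|j_1|)^{-\frac2{d+1}}e^{-|j_2|-\dots-|j_k|},
\]
which lies in $\mathcal Q_p$. The kernels $\mu_\Lambda^\omega$ factorize over the $k$ coordinates. The first coordinate of a Gibbs measure for $Q$ would thus be a Gibbs measure excluded by Theorem \ref{thm:log}(a).

(c) Fix $\tau\in(\frac kp,\frac kd)$ and $n$ with $nk>\tau(nd+1)$. Let $\Lambda$ be connected with $n$ vertices, so that it meets $nd+1$ edges. If $Q(j)\geq c(1+|j|_\infty)^{-\tau}$ for some $c>0$, then restricting all heights to $\{|j|_\infty\leq R\}$ gives
\[
Z_\Lambda(0)\geq c^{nd+1}(2R+1)^{nk-\tau(nd+1)}\to\infty\qquad(R\to\infty).
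\]
Such $Q$ are dense in $\mathcal Q_p$. The sets $\{Q\mid Z_\Lambda(0)\leq l\}$, $l\in\mathbb N$, are closed by Fatou's lemma, and hence nowhere dense. Their union contains every $Q$ with $\G(Q)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:k}]
The function $Q_\beta$ is $k^\beta$-monotone, and it lies in $l_p$ exactly when $\beta p>k$. So \eqref{eq:twosided} and Theorem \ref{thm:main}(b) give $\frac kd\leq\beta_c\leq\frac{2k}{d+1}$.

For $n\geq2$ and $i\geq1$ we have $\frac{1+n/i}{1+n}\leq\frac{1+2/i}3$. The number of $j$ with $|j|_1=n$ is therefore at most
\[
2^k\binom{n+k-1}{k-1}=2^k\prod_{i=1}^{k-1}\Big(1+\frac ni\Big)\leq k(k+1)\Big(\frac23\Big)^{k-1}(1+n)^{k-1}.
\]
The final bound also holds for $n=1$, where the number is $2k$. For $\beta d>k$, summing over $n$ gives
\[
\|Q_\beta\|_{d,\Z^k\setminus\{0\}}^d\leq\frac{k(k+1)(2/3)^{k-1}}{\beta d-k}.
\]
Corollary \ref{cor:strong} applies as soon as the right-hand side is at most $\theta_d^d$.
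\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
The partition function factorizes over connected components, so let $\Lambda$ be connected and choose a root in it. Write $l_{a+}:=\bigcap_{p>a}l_p$, and sum out the heights from the boundary towards the root. A boundary vertex $v$ contributes the function $Q(\cdot-\omega_v)\in l_{d+}$ of its parent's height. A non-root vertex of $\Lambda$ receives $d$ functions in $l_{d+}$. Their product lies in $l_{1+}$ by H\"older's inequality. The vertex passes on the convolution of this product with $Q$, which lies in $l_{d+}$ by Young's inequality. The root receives $d+1$ functions in $l_{d+1}$, so their product is summable.
\end{proof}

\end{document}
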